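\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Finite Hall resistivity of the Anderson insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Anderson model in a magnetic field, at zero temperature and with
the Fermi energy among localized states. If the Hall conductance is zero, the
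resistivity tensor diverges at low frequency. We prove that its Hall component
nevertheless has a finite limit. This is the Hall insulator behavior predicted
by Viehweger and Efetov, by Zhang, Kivelson and Lee, and by Imry. More
generally, on any plateau the leading correction to the quantized Hall
conductivity is quadratic in the frequency and carries no logarithm. The main
tool is a three-site refinement of Minami's estimate. For the triangular
lattice at strong disorder we evaluate the limiting Hall resistivity and find
that it is not zero.
\end{abstract}

\section{Introduction}

The conductivities $\sigma_{xx}$ and $\sigma_{xy}$ of an ordinary insulator
both vanish with the frequency $\omega$ of the applied field. The Hall
resistivity, which up to a sign is $\sigma_{xy}/(\sigma_{xx}^2+\sigma_{xy}^2)$,
is then an indeterminate form. It was argued in \cite{VE91,ZKL92,Im93} that
independent electrons at zero temperature have $\sigma_{xx}\propto\omega$ and
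$\sigma_{xy}\propto\omega^2$, so that the Hall resistivity stays finite. Such a
state is called a Hall insulator. It appears in the phase diagram of the
quantum Hall effect proposed in \cite{KLZ92}; see \cite{Sh04} for a review.

In a spectral gap the prediction follows from analyticity at $\omega=0$. An
Anderson insulator absorbs at arbitrarily small frequencies, and the known
bounds do not show that the coefficient of $\omega^2$ is finite. The
derivations just cited are at the level of theoretical physics, and we know of
no mathematical proof. We give one for the lattice Anderson model, throughout
the localized regime.

The Hamiltonian is
\begin{equation}\label{eq:H}
H=K+V\quad\text{on }\ell^2(\Z^d),\qquad d\ge2 .
\end{equation}
The hopping term $K=K^*$ is non-random and of finite range. Its non-zero
entries connect $\Z^d$, and it commutes with magnetic translations, i.e., with
each lattice translation followed by a suitable gauge transformation. The
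magnetic Laplacian with any uniform field is an example. The potentials $V_x$
are independent, with a common density $q$ satisfying $r:=\|q\|_\infty<\infty$.

We write $P_A$ for the spectral projections of $H$ and $|x|=\max_j|x_j|$. The
trace per unit volume of a covariant operator is $\T(O)=\E\,O(0,0)$. The Fermi
energy $E$ is assumed to lie in an open interval $\Delta$ of dynamical
localization:
\begin{equation}\label{eq:loc}
\E\,\sup_{|g|\le1}\bigl|(g(H)P_\Delta)(x,y)\bigr|\le C_0\,\e^{-\mu|x-y|}
\end{equation}
for some $\mu>0$, the supremum being over Borel functions. This holds wherever
fractional moments of the Green's function decay exponentially, for instance at
strong disorder \cite{AM93,Ai94,AW15}. We set $P=P_{(-\infty,E)}$ and exclude
the empty and the full Fermi sea by assuming $0<\T(P)<1$.

Let $X_j$ be the position operators and $J_j=\im[H,X_j]$ the currents. The
current correlation measure
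\[
M_{jk}(A\times B)=\T(P_AJ_jP_BJ_k)
\]
is a finite measure on $\R^2$ with values in the non-negative $d\times d$
matrices. With $f=1_{(-\infty,E)}$, the Kubo formula for the conductivity reads
\cite{BES94,KLM07,CGH10}
\begin{equation}\label{eq:kubo}
\sigma_{jk}(\omega)=\frac1\im\int_{\lambda\ne\lambda'}
\frac{f(\lambda)-f(\lambda')}{\lambda'-\lambda}\,
\frac{M_{jk}(\di\lambda,\di\lambda')}{\lambda'-\lambda-\omega},
\qquad\Im\omega>0 .
\end{equation}
Restrict the measure $(\lambda'-\lambda)^{-2}M$ to $\{\lambda<E\le\lambda'\}$,
and write its image under $\nu=\lambda'-\lambda$ as $a+\im b$. Here $a$ is real
symmetric and non-negative, and $b$ is real antisymmetric. Since
$M_{jk}(B\times A)=\overline{M_{jk}(A\times B)}$, the symmetric and
antisymmetric parts of \eqref{eq:kubo} are
\begin{equation}\label{eq:sa}
\sigma^s(\omega)=-2\im\omega\int\frac{\nu\,a(\di\nu)}{\nu^2-\omega^2},
\qquad
\sigma^a(\omega)=2\int\frac{\nu^2\,b(\di\nu)}{\nu^2-\omega^2}.
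\end{equation}
A formal expansion in $\omega$ produces the matrices
\begin{equation}\label{eq:coef}
\sigma_H=2\int b(\di\nu),\qquad
\chi=2\int\frac{a(\di\nu)}{\nu},\qquad
\beta=2\int\frac{b(\di\nu)}{\nu^2}.
\end{equation}
The first is the static Hall conductance. For $d=2$ it is quantized and does
not depend on $E\in\Delta$ \cite{BES94,AG98,EGS05}. The second is the
dielectric susceptibility. The issue is the existence of the third.

The resistivity is $\rho(\omega)=\sigma(\omega)^{-1}$, and the Hall resistivity
is its antisymmetric part $\rho^a(\omega)$. Throughout, $\kappa=7d+4$; we have
not optimized this exponent.

\begin{theorem}\label{thm:main}
Under the above assumptions the integrals \eqref{eq:coef} converge absolutely
and $\chi$ is positive definite. As $\omega\to0$ in any sector
$\Im\omega\ge c|\omega|$, $c>0$,
\begin{align}
\sigma^s(\omega)&=-\im\omega\chi+O\bigl(|\omega|^2\,|\log|\omega||^\kappa\bigr),
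\label{eq:exps}\\
\sigma^a(\omega)&=\sigma_H+\omega^2\beta
+O\bigl(|\omega|^3\,|\log|\omega||^\kappa\bigr).\label{eq:expa}
\end{align}
If $\sigma_H=0$, then $\rho(\omega)$ diverges like $\im\chi^{-1}/\omega$,
whereas
\begin{equation}\label{eq:HI}
\lim_{\omega\to0}\rho^a(\omega)=\chi^{-1}\beta\chi^{-1}.
\end{equation}
For $d=2$ this says that $\rho^a_{12}(\omega)\to\rho_H:=\beta_{12}/\det\chi$.
\end{theorem}

\begin{remark}
i.) At real frequencies $\sigma(\omega+\im0)$ is a priori defined only almost
everywhere. The limit \eqref{eq:HI} holds there as well, outside a set of
frequencies of density zero at the origin. This is shown in
Section~\ref{sec:real}.

ii.) The value $\omega=\im/\tau$ gives the static conductivity in the
relaxation time approximation \cite{BES94}. By \eqref{eq:expa}, the error in
the quantization is then $-\beta\tau^{-2}+o(\tau^{-2})$.

iii.) The theorem concerns the order of limits considered in
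\cite{VE91,ZKL92,Im93}, with the temperature set to zero first. Phonon assisted
hopping at zero frequency \cite{EALI95} is a different problem, and we do not
address it.
\end{remark}

Theorem~\ref{thm:main} rests on the fact that $b$ obeys a bound near $\nu=0$
which is a full power better than the one for $a$. We denote by $|b_{jk}|$ the
total variation measure.

\begin{theorem}\label{thm:measure}
There are $C,\eps_0>0$, depending only on $d,r,C_0,\mu$, such that
\begin{align}
\tr a\bigl((0,\eps]\bigr)&\le C\eps^2|\log\eps|^\kappa,\label{eq:abound}\\
|b_{jk}|\bigl((0,\eps]\bigr)&\le C\eps^3|\log\eps|^\kappa\label{eq:bbound}
\end{align}
whenever $0<\eps\le\eps_0$ and $[E-\eps,E+\eps]\subset\Delta$.
\end{theorem}

The measure $\pi\nu\,a(\di\nu)$ describes absorption, and $\pi\nu\,b(\di\nu)$
describes its dependence on circular polarization. Up to logarithms and on
average over the frequency, the former is thus $O(\nu^2)$ and the latter
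$O(\nu^3)$.

The closest rigorous result we know of is the bound on the ac-conductivity due
to Klein, Lenoble and M\"uller \cite{KLM07}. It compares with ours as follows.

i.) At zero magnetic field they obtain \eqref{eq:abound} with the better
exponent $d+2$. They use localization to pass to a box of logarithmic size, and
then Minami's estimate \cite{Mi96}, which was extended to magnetic fields in
\cite{GV07,BHS07}. We follow the same scheme and claim no novelty for
\eqref{eq:abound}. The new estimate is \eqref{eq:bbound}.

ii.) Since $|b_{jk}|\le\tr a$, a bound of their type gives
$\sigma^a(\omega)-\sigma_H=O(|\omega|^2|\log|\omega||^{d+3})$. This leaves room
for a divergent Hall resistivity. Sharper bounds on $a$ are not expected to
help, because by Mott's formula $\int\nu^{-2}\tr a(\di\nu)$ should be infinite.

iii.) Localization and the eigenvalue counting estimates of Wegner and Minami
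do not imply \eqref{eq:HI}. Consider a periodic array of decoupled triangles in
the plane, each with eigenvectors $3^{-1/2}(\e^{2\pi\im kx/3})_{x=1,2,3}$,
$k=0,1,2$. Let the eigenvalues be independent and uniform on $[-1,0]$, $[0,1]$
and $[2,3]$, respectively, and let $E=0$. All three properties hold,
$\sigma_H=0$ and $\chi>0$. However, $b_{12}(\di\nu)=c\,\nu\,\di\nu$ for
$\nu<1$, with $c\neq0$. By \eqref{eq:sa}, $\rho^a_{12}(\im\eta)$ then diverges
like $\log(1/\eta)$. Our proof uses that the randomness is diagonal in the same
basis as the position.

\medskip
Theorem~\ref{thm:main} does not say that $\rho_H\neq0$. To see that this does
occur, we compute $\rho_H$ for the triangular lattice at strong disorder. We
realize that lattice as $\Z^2$ with bonds $\pm e_1$, $\pm e_2$,
$\pm(e_1+e_2)$. We set $K_\phi(x,y)=\e^{\im\phi(y_1x_2-y_2x_1)}$ if $x-y$ is a
bond, and $K_\phi(x,y)=0$ otherwise. If $x^{(1)},x^{(2)},x^{(3)}$ are the
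corners of an elementary triangle, positively oriented, then
\begin{equation}\label{eq:flux}
K_\phi(x^{(1)},x^{(3)})\,K_\phi(x^{(3)},x^{(2)})\,K_\phi(x^{(2)},x^{(1)})
=\e^{\im\phi}.
\end{equation}

\begin{theorem}\label{thm:tri}
Let $H=tK_\phi+V$ with $\sin\phi\ne0$. Suppose that $q$ is bounded, compactly
supported and continuous at $E$, with $q(E)>0$. For small $t>0$
Theorem~\ref{thm:main} applies with $\sigma_H=0$, and as $t\downarrow0$
\begin{equation}\label{eq:asym}
\chi=\pi t\,q(E)^2\begin{pmatrix}2&1\\1&2\end{pmatrix}+o(t),\qquad
\beta_{12}=2\sqrt3\,\pi t\,q(E)^3\,h(\phi)\sin\phi+o(t),
\end{equation}
where
\[
h(\phi)=\sum_\pm\int_1^\infty
\frac{\di y}{\sqrt{(y^3\pm\cos\phi)^2-(y^2-1)^3}}\ \in(0,\infty).
\]
Consequently
\[
\lim_{t\downarrow0}\,t\rho_H=\frac{2\,h(\phi)\sin\phi}{\sqrt3\,\pi\,q(E)}\neq0 .
\]
\end{theorem}

\begin{remark}
i.) In this regime $\rho_H$ is governed by the density of states at the Fermi
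energy and not by the density of electrons. Its sign is the same for a nearly
empty and a nearly full band.

ii.) The leading term of $\beta$ comes from resonant triples of sites. That the
Hall effect of localized electrons requires three sites is an idea of Holstein
\cite{Ho61}; see also \cite{Im93,EALI95}.
\end{remark}

The following heuristic picture explains the extra power in
\eqref{eq:bbound}. Suppose that two eigenvalues lie within $\eps$ of $E$. A
change of $V_x$ acts on the span of their eigenvectors as a $2\times2$ matrix
of rank one. If these matrices commute for all $x$, the potential moves two
diagonal entries only, and keeping both near $E$ has probability of order
$\eps^2$. But then the compressions of $X_1,\dots,X_d$ commute too, and the
pair does not contribute to $b$. If the matrices do not commute, the potential
also moves an off-diagonal entry. Keeping that entry small costs a third factor
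$\eps$.

Section~\ref{sec:outline} deduces Theorems~\ref{thm:main} and~\ref{thm:measure}
from four lemmas, which are proved in Section~\ref{sec:details}.
Theorem~\ref{thm:tri} is proved in Section~\ref{sec:tri}, and the positivity of
$\chi$ in the appendix.

\section{Outline of the proof}\label{sec:outline}

By \eqref{eq:loc} and the RAGE theorem, the spectrum in $\Delta$ is almost
surely pure point. Sums over $\lambda,\lambda'$ will run over the eigenvalues
in $\Delta$. Inner products are linear in the second argument. We begin by
expressing $M$ through eigenfunctions.

\begin{lemma}\label{lem:rep}
Almost surely the eigenvalues in $\Delta$ are simple and their normalized
eigenfunctions $\psi_\lambda$ decay exponentially. Moreover,
\begin{equation}\label{eq:corr}
\E\sum_\lambda|\psi_\lambda(x)|^2|\psi_\lambda(y)|^2\le C_0\,\e^{-\mu|x-y|}.
\end{equation}
With $\xi_j=\xi_j(\lambda,\lambda')=(\psi_\lambda,X_j\psi_{\lambda'})$ we have,
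for Borel sets $S\subset\Delta\times\Delta$,
\begin{equation}\label{eq:rep}
M_{jk}(S)=\E\sum_{(\lambda,\lambda')\in S}
|\psi_\lambda(0)|^2\,(\lambda'-\lambda)^2\,\xi_j\overline{\xi_k}.
\end{equation}
\end{lemma}

Let $I=[E-\eps,E+\eps]\subset\Delta$, and write $\sum_I$ for the sum over pairs
$\lambda<\lambda'$ in $I$. The lemma gives
\begin{equation}\label{eq:start}
a_{jj}\bigl((0,\eps]\bigr)\le\E\sum\nolimits_I|\psi_\lambda(0)|^2|\xi_j|^2,
\qquad
|b_{jk}|\bigl((0,\eps]\bigr)\le
\E\sum\nolimits_I|\psi_\lambda(0)|^2\bigl|\Im\xi_j\overline{\xi_k}\bigr| .
\end{equation}
We describe a pair of eigenfunctions by its Slater determinant
\[
u_{xy}=\psi_\lambda(x)\psi_{\lambda'}(y)-\psi_\lambda(y)\psi_{\lambda'}(x).
\]
Bessel's inequality gives $|\psi_\lambda(x)|^2+|\psi_{\lambda'}(x)|^2\le1$, and
hence $|u_{xy}|\le1$. With $\theta=r\eps$, Minami's estimate takes the form
(see Section~\ref{sec:details})
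\begin{equation}\label{eq:minami}
\E\sum\nolimits_I|u_{yz}|^2\le4\pi^2\theta^2 .
\end{equation}
The central step is that a third site yields a third factor $\theta$.

\begin{lemma}\label{lem:three}
There is a universal constant $C$ such that, for $\theta\le1/4$ and all
$x,y,z\in\Z^d$,
\begin{equation}\label{eq:three}
\E\sum\nolimits_I|u_{yz}|^2\,|u_{xy}|\,|u_{xz}|\le C\,\theta^3\log^2\theta .
\end{equation}
\end{lemma}

The higher order Minami estimates of \cite{GV07,BHS07} also produce $\theta^3$,
but they require three eigenvalues in $I$. In \eqref{eq:three} there are only
two.

To connect \eqref{eq:three} with \eqref{eq:start}, fix an integer $L\ge1$ and a
number $0<\delta\le1/4$. Let $\Lambda=\{|x|\le2L\}$ and $N=|\Lambda|$. We call
$\lambda$ \emph{good} if
\[
\tau_\lambda:=\sum_{x\notin\Lambda}|x|^2|\psi_\lambda(x)|^2\le\delta,
\]
and \emph{bad} otherwise. A pair is good if both its members are. The next
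lemma is deterministic.

\begin{lemma}\label{lem:geom}
For a good pair $\lambda\ne\lambda'$ we have $|\xi_j|\le3L$ and
$\sum_{y,z\in\Lambda}|u_{yz}|^2\ge1$. Moreover, with a universal constant $C$,
\begin{equation}\label{eq:geom}
\bigl|\Im\xi_j\overline{\xi_k}\bigr|\le CL^2N^4\sum_{y,z\in\Lambda}|u_{yz}|^2
\Bigl(\delta+\sum_{x\in\Lambda}|u_{xy}||u_{xz}|\Bigr).
\end{equation}
\end{lemma}

The other pairs are controlled by localization. Let $1_L$ be the projection
onto $\{|x|\le L\}$, and set
\[
\Theta_L=C_0\sum_{|x|\le L}\ \sum_{y:\,|y-x|>L}|y|^2\,\e^{-\mu|x-y|}.
\]
This quantity is exponentially small in $L$.

\begin{lemma}\label{lem:tail}
With a universal constant $C$,
\begin{equation}\label{eq:tail}
\E\sum_{\lambda\ \mathrm{bad}}\|1_L\psi_\lambda\|^2\le\frac{\Theta_L}{\delta},
\qquad
\E\sum_{(\lambda,\lambda')\ \mathrm{not\ good}}|\psi_\lambda(0)|^2|\xi_j|^2
\le\frac{CL^2\Theta_L}{\delta}.
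\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:measure}}
Take $\delta=\theta$, with $\eps$ small. For the good pairs in \eqref{eq:start}
we bound $|\psi_\lambda(0)|^2$ by $1$, apply Lemma~\ref{lem:geom}, and then use
\eqref{eq:minami} and \eqref{eq:three}. For the others we use
Lemma~\ref{lem:tail}. The result is
\begin{align*}
a_{jj}\bigl((0,\eps]\bigr)&\le CL^2\bigl(N^2\theta^2+\Theta_L/\theta\bigr),\\
|b_{jk}|\bigl((0,\eps]\bigr)&\le
CL^2\bigl(N^7\theta^3\log^2\theta+\Theta_L/\theta\bigr).
\end{align*}
Choose $L=\lceil C'|\log\eps|\rceil$ with $C'$ so large that
$\Theta_L\le\eps^4$. Since $N\le(5L)^d$, both bounds follow. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $n$ be any one of the measures $\nu^{-1}a_{jk}$ and $\nu^{-2}b_{jk}$. Its
total variation is finite away from $\nu=0$, because $M$ is finite. Summing the
bounds of Theorem~\ref{thm:measure} over dyadic intervals gives
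\begin{equation}\label{eq:n}
|n|\bigl((0,\eps]\bigr)\le C\eps|\log\eps|^\kappa
\end{equation}
for small $\eps$. Hence the integrals \eqref{eq:coef} converge absolutely. By
\eqref{eq:sa},
\begin{equation}\label{eq:R}
\sigma^s_{jk}=-\im\omega\,(\chi_{jk}+2R),\qquad
\sigma^a_{jk}=(\sigma_H)_{jk}+\omega^2(\beta_{jk}+2R),\qquad
R(\omega)=\int\frac{\omega^2\,n(\di\nu)}{\nu^2-\omega^2},
\end{equation}
with the corresponding $n$ in each case. In a sector
$|\nu^2-\omega^2|\ge c'(\nu^2+|\omega|^2)$, so that
\[
|R(\omega)|\le C\sum_{m\ge0}4^{-m}\,|n|\bigl((0,2^m|\omega|]\bigr)
\le C|\omega|\,|\log|\omega||^\kappa .
\]
This proves \eqref{eq:exps} and \eqref{eq:expa}. The positivity of $\chi$ is
Proposition~\ref{prop:pos} in the appendix. If $\sigma_H=0$, then
$\sigma=-\im\omega(\chi+o(1))$, and so $\rho=(\im/\omega)(\chi^{-1}+o(1))$. The
limit \eqref{eq:HI} follows from the identity
$\rho^a=-\rho\,\sigma^a\rho^{\mathsf T}$. \qed

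\subsection{Real frequencies}\label{sec:real}
Let $\omega\in[\eps,2\eps]$ with $\eps$ small. The part of $n$ outside
$[\eps/2,4\eps]$ contributes $O(\eps|\log\eps|^\kappa)$ to $R(\omega+\im0)$, as
above. For the remaining part we write
\[
\frac{\omega^2}{\nu^2-\omega^2}
=\frac\omega2\Bigl(\frac1{\nu-\omega}-\frac1{\nu+\omega}\Bigr).
\]
The second term again contributes $O(\eps|\log\eps|^\kappa)$. The first gives
$\omega/2$ times the Cauchy transform of a measure of total variation
$O(\eps|\log\eps|^\kappa)$. By the weak type $(1,1)$ inequality, the boundary
value of that transform exceeds $s$ in modulus on a set of measure
$O(\eps|\log\eps|^\kappa/s)$. Taking $s=\eps^{-1/2}$ we find
$R(\omega+\im0)=O(\eps^{1/2})$ outside a subset of $[\eps,2\eps]$ of measure
$O(\eps^{3/2}|\log\eps|^\kappa)$. The union of these subsets over $\eps=2^{-m}$
has density zero at the origin. Off this union \eqref{eq:HI} follows from
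\eqref{eq:R} as before. Negative frequencies are treated in the same way.

\section{Details of the proof}\label{sec:details}

We use Minami's lemma \cite{Mi96} in the version without time reversal symmetry
\cite{GV07,BHS07}: if $A$ is a $2\times2$ matrix with $\Im A>0$, then
\[
\int_{\R^2}\det\Im\bigl(\operatorname{diag}(v_1,v_2)-A\bigr)^{-1}\,
\di v_1\di v_2\le\pi^2 .
\]
For $y\ne z$ let $O_{\{y,z\}}$ denote the compression of $O$ to these two
sites. By the Schur complement formula, the compression of
$(H-E-\im\eps)^{-1}$ equals $(\operatorname{diag}(V_y,V_z)-A)^{-1}$, where
$\Im A>0$ and $A$ does not depend on $V_y,V_z$. Furthermore
$0\le P_I\le2\eps\Im(H-E-\im\eps)^{-1}$, and the determinant is monotone on
non-negative matrices. Therefore
\begin{equation}\label{eq:det}
\int_{\R^2}\det(P_I)_{\{y,z\}}\,\di V_y\di V_z\le4\pi^2\eps^2 .
\end{equation}
This holds for every interval $I$ of length $2\eps$ and all values of the other
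potentials, and also for restrictions of $H$ to subsets of $\Z^d$. Given
simplicity of the eigenvalues, the Cauchy--Binet formula shows that
$\sum_I|u_{yz}|^2=\det(P_I)_{\{y,z\}}$ for $I\subset\Delta$. This yields
\eqref{eq:minami}.

\subsection{Proof of Lemma \ref{lem:rep}}
As in \cite{KM06}, simplicity comes from Minami's estimate. The determinant is
superadditive on non-negative $2\times2$ matrices. Partition a bounded interval
$A\subset\Delta$ into $m$ equal parts. Then \eqref{eq:det} gives
\[
\E\sum_{\lambda\in A}\det(P_{\{\lambda\}})_{\{y,z\}}\le\pi^2r^2|A|^2/m .
\]
Letting $m\to\infty$, we see that almost surely all principal $2\times2$ minors
of all the $P_{\{\lambda\}}$ vanish. These projections thus have rank one.

The supremum in \eqref{eq:loc} now equals
$\sum_\lambda|\psi_\lambda(x)\psi_\lambda(y)|$. Each term is at most $1$, which
gives \eqref{eq:corr}. Multiplying \eqref{eq:corr} by $\e^{\mu|x-y|/2}$ and
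summing over $y$ shows that all eigenfunctions decay exponentially.

To obtain \eqref{eq:rep} we average in time; compare the treatment of bound
states in \cite{EGS05}. Let $A,B\subset\Delta$ and $O=P_AJ_jP_BJ_kP_A$. Since
$\T$ is a trace,
\[
M_{jk}(A\times B)=\E\,\frac1T\int_0^T
\bigl(\e^{-\im sH}P_A\delta_0,\,O\,\e^{-\im sH}P_A\delta_0\bigr)\,\di s
\]
for every $T>0$. The time average is bounded by $\|J_j\|\|J_k\|$. As
$T\to\infty$ it converges to
$\sum_{\lambda\in A}|\psi_\lambda(0)|^2(\psi_\lambda,O\psi_\lambda)$, as one
sees by approximating $P_A\delta_0$ by finite sums of eigenfunctions. Since
\begin{equation}\label{eq:JX}
(\psi_\lambda,J_j\psi_{\lambda'})=\im(\lambda-\lambda')\,\xi_j ,
\end{equation}
we obtain \eqref{eq:rep} for $S=A\times B$. Both sides are finite complex
measures, so they agree on all Borel sets. \qed

\subsection{Proof of Lemma \ref{lem:three}}
We may assume that $x,y,z$ are distinct, since otherwise the sum vanishes. We
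first show that, for $\alpha,\alpha'\in(0,1]$,
\begin{equation}\label{eq:weak}
\E\sum\nolimits_I|u_{yz}|^2\,
1\bigl(|u_{xy}|\ge\alpha,\ |u_{xz}|\ge\alpha'\bigr)
\le4\pi^2\theta^2\min\Bigl(1,\frac{2\theta}{\alpha\alpha'}\Bigr).
\end{equation}
The bound by $4\pi^2\theta^2$ is \eqref{eq:minami}. For the other one, fix the
potential outside $\{x,y,z\}$ and write $H_v$ for the Hamiltonian with
$(V_x,V_y,V_z)=v$. Call $v\in\R^3$ admissible if $H_v$ has two orthonormal
eigenvectors, with eigenvalues in $I$, for which $|u_{xy}|\ge\alpha$ and
$|u_{xz}|\ge\alpha'$.

Let $v$ and $\tilde v$ be admissible, with eigenvectors $\psi,\psi'$ and
$\tilde\psi,\tilde\psi'$. Set
\[
\varphi=\psi'(y)\,\psi-\psi(y)\,\psi',\qquad
\tilde\varphi=\tilde\psi'(z)\,\tilde\psi-\tilde\psi(z)\,\tilde\psi' .
\]
Both vectors have norm at most $1$. Hence $\|(H_v-E)\varphi\|\le\eps$ and
$\|(H_{\tilde v}-E)\tilde\varphi\|\le\eps$. They also satisfy
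\[
\varphi(y)=0,\qquad\tilde\varphi(z)=0,\qquad
\varphi(x)=u_{xy},\qquad\tilde\varphi(x)=\tilde u_{xz}.
\]
The operator $H_{\tilde v}-H_v$ is diagonal and supported on $\{x,y,z\}$. Only
the site $x$ survives in its matrix element between these two vectors:
\[
(\tilde v_x-v_x)\,\overline{\tilde u_{xz}}\,u_{xy}
=\bigl((H_{\tilde v}-E)\tilde\varphi,\varphi\bigr)
-\bigl(\tilde\varphi,(H_v-E)\varphi\bigr).
\]
It follows that $|\tilde v_x-v_x|\le2\eps/(\alpha\alpha')$, whatever the other
components of $v$ and $\tilde v$ are.

Thus the sum in \eqref{eq:weak} vanishes unless $V_x$ lies in an interval of
length $2\eps/(\alpha\alpha')$ which does not depend on $V_y,V_z$. This has
probability at most $2\theta/(\alpha\alpha')$. For each such $V_x$ we bound the
sum by $\det(P_I)_{\{y,z\}}$ and average over $V_y,V_z$ using \eqref{eq:det}.
This proves \eqref{eq:weak}.

Now integrate \eqref{eq:weak} over $(\alpha,\alpha')\in(0,1]^2$. The left side
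becomes that of \eqref{eq:three}. On the right we use, with $s=2\theta$,
\[
\int_0^1\!\!\int_0^1\min\Bigl(1,\frac s{\alpha\alpha'}\Bigr)\di\alpha\,\di\alpha'
=s\Bigl(1+|\log s|+\tfrac12\log^2s\Bigr).
\]
\qed

\subsection{Proof of Lemma \ref{lem:geom}}
Write $\psi=\psi_\lambda$ and $\psi'=\psi_{\lambda'}$. Let
$\Psi_x=(\psi(x),\psi'(x))\in\mathbb C^2$ and
$c_x=\overline{\psi(x)}\psi'(x)$. Then $\|\Psi_x\|\le1$, and
\begin{equation}\label{eq:c}
\xi_j=\sum_xx_jc_x,\qquad\sum_xc_x=0,\qquad
\sum_{x\notin\Lambda}|x||c_x|\le\delta,\qquad
\sum_{x\notin\Lambda}\|\Psi_x\|^2\le2\delta .
\end{equation}
Since $\sum_x|c_x|\le1$, we have $|\xi_j|\le2L+\delta\le3L$.

The Gram matrix of the restrictions of $\psi,\psi'$ to $\Lambda$ is $1-G$, with
$G\ge0$ and $\tr G\le2\delta\le\frac12$. Hence
$\sum_{y,z\in\Lambda}|u_{yz}|^2=2\det(1-G)\ge1$. We may therefore fix
$y,z\in\Lambda$ with
\begin{equation}\label{eq:yz}
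|u_{yz}|^2\ge N^{-2}.
\end{equation}
Neither side of \eqref{eq:geom} depends on the phase of $\psi'$. We choose it
so that $c_y$ is real.

By Cramer's rule $\Psi_x=s_x\Psi_y+s'_x\Psi_z$, where $s_x=u_{xz}/u_{yz}$ and
$s'_x=-u_{xy}/u_{yz}$. Consequently
\[
c_x=|s_x|^2c_y+|s'_x|^2c_z+k_x,\qquad
|k_x|\le|s_xs'_x|\,\|\Psi_y\|\|\Psi_z\|\le|s_xs'_x| .
\]
In particular $\Im c_x=|s'_x|^2\Im c_z+\Im k_x$. Summing over $x$ and using
$\sum_xc_x=0$, we find $|\Im c_z|\sum_x|s'_x|^2\le\sum_x|k_x|$. Therefore
\[
\sum_x|\Im c_x|\le2\sum_x|k_x|
\le\frac2{|u_{yz}|^2}\sum_x|u_{xy}||u_{xz}|
\le2N^2\Bigl(2\delta+\sum_{x\in\Lambda}|u_{xy}||u_{xz}|\Bigr).
\]
In the last step we used \eqref{eq:yz} and, for $x\notin\Lambda$, the bound
$|u_{xy}||u_{xz}|\le\|\Psi_x\|^2$. By \eqref{eq:c},
$|\Im\xi_j|\le2L\sum_x|\Im c_x|+\delta$. Thus
\[
\bigl|\Im\xi_j\overline{\xi_k}\bigr|\le3L\bigl(|\Im\xi_j|+|\Im\xi_k|\bigr)
\le CL^2N^2\Bigl(\delta+\sum_{x\in\Lambda}|u_{xy}||u_{xz}|\Bigr).
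\]
Multiplying the right side by $N^2|u_{yz}|^2\ge1$ produces one of the terms in
\eqref{eq:geom}. \qed

\subsection{Proof of Lemma \ref{lem:tail}}
If $|x|\le L$ and $y\notin\Lambda$, then $|y-x|>L$. So \eqref{eq:corr} implies
\begin{equation}\label{eq:two}
\E\sum_\lambda\|1_L\psi_\lambda\|^2\,\tau_\lambda\le\Theta_L,\qquad
\E\sum_\lambda|\psi_\lambda(0)|^2\,\|X_j(1-1_L)\psi_\lambda\|^2\le\Theta_L,
\end{equation}
where the second bound uses only the term $x=0$ of $\Theta_L$. The first claim
follows because $\tau_\lambda>\delta$ for bad $\lambda$.

For the second claim, suppose first that $\lambda$ is bad. Bessel's inequality
gives
\[
\sum_{\lambda'}|\xi_j|^2\le\|X_j\psi_\lambda\|^2\le4L^2+\tau_\lambda
\le5L^2\tau_\lambda/\delta ,
\]
so these pairs contribute at most $5L^2\Theta_L/\delta$. If $\lambda'$ is bad,
we use
\[
|\xi_j|^2\le2L^2\|1_L\psi_{\lambda'}\|^2
+2\bigl|\bigl(X_j(1-1_L)\psi_\lambda,\psi_{\lambda'}\bigr)\bigr|^2 .
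\]
The first term contributes at most $2L^2\Theta_L/\delta$, because
$\sum_\lambda|\psi_\lambda(0)|^2\le1$. The second contributes at most
$2\Theta_L$, by Bessel's inequality and \eqref{eq:two}. \qed

\section{Analysis of the triangular lattice}\label{sec:tri}

We now prove Theorem~\ref{thm:tri}. We use localization at strong disorder in
the following form \cite{AM93,Ai94,AW15}: for small $t$, the operator
$H=tK_\phi+V$ satisfies \eqref{eq:loc} with $\Delta=\R$ and
$\mu=c\log(1/t)$, where $C_0$ and $c>0$ do not depend on $t$.

Since $\sigma_H$ is then constant in $E\in\R$ and vanishes below the spectrum,
it is zero. As $E$ is interior to the support of $q$ and $\|K_\phi\|\le6$, we
also have $0<\T(P)<1$ for small $t$. The constants in Theorem~\ref{thm:measure},
and hence in \eqref{eq:n}, are uniform in $t$.

Fix $L$, independently of $t$, such that $\Theta_L\le t^{10}$ for small $t$,
and define good eigenvalues with $\delta=t^4$. There are at most $2N$ of them.
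From now on constants may depend on $L$ and $q$, but not on $t$.

We treat $\chi_{jk}$ and $\beta_{12}$ together, as the cases $p=2$ and $p=3$.
By \eqref{eq:rep} they are given by
\begin{equation}\label{eq:F}
\E\sum_{\lambda<E\le\lambda'}|\psi_\lambda(0)|^2F_p,\qquad
F_2=\frac{2\Re\xi_j\overline{\xi_k}}{\nu},\qquad
F_3=\frac{2\Im\xi_1\overline{\xi_2}}{\nu^2},
\end{equation}
where $\nu=\lambda'-\lambda$. We will show that, up to $o(t)$, only clusters of
$p$ resonant sites contribute. Set
\[
\gamma=1/100,\qquad w=t^{1-\gamma},\qquad w'=t^{1-5\gamma}.
\]
Let $g(\nu)$ be the continuous function which vanishes outside
$[t^{1+\gamma},w]$, equals $1$ on $[2t^{1+\gamma},w/2]$, and is linear on the
two remaining intervals.

\subsection{Small and large energy differences}
The eigenvalue equation and \eqref{eq:JX} give
\begin{equation}\label{eq:ev}
|\psi_\lambda(x)|\le\frac{Ct}{t+|V_x-\lambda|},\qquad
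\|\xi\|\le\frac{Ct}{\nu}.
\end{equation}
We also claim that, for a good pair and any $y,y'\in\Lambda$,
\begin{equation}\label{eq:third}
\bigl|\Im\xi_1\overline{\xi_2}\bigr|\le C\|\xi\|
\Bigl(t^4+\sum_{x\in\Lambda\setminus\{y,y'\}}
|\psi_\lambda(x)\psi_{\lambda'}(x)|\Bigr).
\end{equation}
Indeed, by \eqref{eq:c} we have $\xi=\sum_x(x-y)c_x=(y'-y)c_{y'}+\zeta$, where
$\|\zeta\|$ is at most a constant times the bracket in \eqref{eq:third}. The
quadratic form $\Im\xi_1\overline{\xi_2}$ vanishes on complex multiples of real
vectors. Its modulus is therefore at most $C(\|\xi\|\|\zeta\|+\|\zeta\|^2)$. It
is also at most $\|\xi\|^2$, and \eqref{eq:third} follows.

We now show that, with an error $o(t)$, one may insert the factor $g(\nu)$ in
\eqref{eq:F} and keep only good pairs. By \eqref{eq:n}, the factor $1-g$ on
$\nu\le2t^{1+\gamma}$ contributes $O(t^{1+\gamma}|\log t|^\kappa)$. By
Lemma~\ref{lem:tail}, the pairs with $\nu\ge t^{1+\gamma}$ which are not good
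contribute $O(t^{4-2\gamma})$.

There remain the good pairs with $\nu\ge w/2$. Choose $y,y'\in\Lambda$ with
$|\psi_\lambda(y)|^2\ge1/(2N)$ and $|\psi_{\lambda'}(y')|^2\ge1/(2N)$. By
\eqref{eq:ev}, $|V_y-\lambda|$ and $|V_{y'}-\lambda'|$ are $O(t)$. Hence
$y\ne y'$, the difference $s=|V_y-V_{y'}|$ lies in $[\nu/2,2\nu]$, and
$|V_y-E|\le4s$. From \eqref{eq:ev} and \eqref{eq:third} we get
\[
|F_2|\le\frac{Ct^2}{s^3},\qquad
|F_3|\le\frac{Ct}{s^3}\sum_{x\in\Lambda\setminus\{y,y'\}}
\frac{t^2}{(t+|V_x-V_y|)(t+|V_x-V_{y'}|)} .
\]
The term $t^4$ has been absorbed, since $V$ is bounded. The average over $V_x$
of a term in the last sum is $O(t^2|\log t|/s)$. We sum over all choices of
$y,y'$ and average over $V_y,V_{y'}$. The contributions are then at most
\[
C\int_{w/4}^\infty\frac{t^2}{s^3}\,s\,\di s=O(t^{1+\gamma}),\qquad
C\int_{w/4}^\infty\frac{t^3|\log t|}{s^4}\,s\,\di s=O(t^{1+2\gamma}|\log t|)
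\]
for $p=2$ and $p=3$, respectively.

\subsection{Reduction to a cluster}
We are left with $\E\,Z_p$, where
\[
Z_p=\sum_{\substack{\lambda<E\le\lambda'\\ \text{good}}}
|\psi_\lambda(0)|^2g(\nu)F_p .
\]
Only eigenvalues within $w$ of $E$ occur here. With $B=t^{-(p-1)(1+\gamma)}$ we
have
\begin{equation}\label{eq:B}
|Z_p|\le CB,\qquad w'^{\,p}B\le t^{1-17\gamma},\qquad
w'^{\,p-1}B\le t^{-12\gamma}.
\end{equation}

Let $d_1\le d_2\le\dots$ be the numbers $|V_x-E|$, $x\in\Lambda$, in increasing
order. If $Z_p\ne0$, then $d_2<2w$. Otherwise \eqref{eq:ev} would force two
orthonormal vectors to be concentrated on the same site.

We may restrict to the event
\begin{equation}\label{eq:event}
d_p\le w',\qquad d_{p+1}>t^{1/2}.
\end{equation}
For $p=2$ the first condition is automatic. For $p=3$ and $d_3>w'$, apply
\eqref{eq:third} with $y,y'$ the sites of $d_1,d_2$. Together with
\eqref{eq:ev} and $\|\xi\|\le C$ this gives
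$|Z_3|\le Ct^{-2\gamma}d_3^{-2}\,1(d_2<2w)$. The expectation over $d_3>w'$ is
$O(t^{-2\gamma}w^2/w')=O(t^{1+\gamma})$. Next, the event that $d_p\le w'$ and
$d_{p+1}\le t^{1/2}$ has probability $O(w'^{\,p}t^{1/2})$. By \eqref{eq:B} it
contributes $O(t^{3/2-17\gamma})$.

On \eqref{eq:event}, let $\cC\subset\Lambda$ consist of the $p$ sites with
$|V_x-E|\le w'$. Let $H_\cC$ be the restriction of $H$ to $\cC$, with
eigenvalues $\epsilon_1\le\dots\le\epsilon_p$ and normalized eigenvectors
$\varphi_i$. All $\epsilon_i$ lie within $2w'$ of $E$. We discard two more
events.

The first is that two of the numbers $\epsilon_1,\dots,\epsilon_p,E$ are within
$t^{5/4}$ of each other. For a given $\cC$, the corresponding subset of
$[E-w',E+w']^p$ has Lebesgue measure $O(w'^{\,p-1}t^{5/4})$. For the distance
from $E$ this is seen by shifting all $p$ potentials together. For the distance
between eigenvalues, cover $[E-2w',E+2w']$ by $O(w't^{-5/4})$ overlapping
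intervals $I$ of length $2t^{5/4}$. If one of them contains two eigenvalues,
then the principal $2\times2$ minors of $1_I(H_\cC)$ sum to at least $1$. By
\eqref{eq:det} this happens on a set of measure $O(w'^{\,p-2}t^{5/2})$. By
\eqref{eq:B}, the first event thus contributes $O(t^{5/4-12\gamma})$.

The second event is that $\sum_{\lambda\ \mathrm{bad}}\|1_L\psi_\lambda\|^2>1/2$.
By Lemma~\ref{lem:tail} its probability is $O(t^6)$, so it is negligible too.

Suppose now that \eqref{eq:event} holds and neither event occurs. Let $\lambda$
be good, with $|\lambda-E|\le t^{2/3}$. By \eqref{eq:ev},
$\|(1-1_\cC)\psi_\lambda\|\le Ct^{1/2}$, and therefore
$\|(H_\cC-\lambda)1_\cC\psi_\lambda\|\le Ct^{3/2}$. Since the $\epsilon_i$ are
$t^{5/4}$ apart, there is an $i$ such that, after a change of phase,
\begin{equation}\label{eq:match}
|\lambda-\epsilon_i|\le Ct^{3/2},\qquad\|\psi_\lambda-\varphi_i\|\le Ct^{1/4}.
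\end{equation}
Then $\lambda$ and $\epsilon_i$ lie on the same side of $E$. By orthogonality,
each $i$ is matched with at most one $\lambda$. Replacing
$(\lambda,\psi_\lambda)$ and $(\lambda',\psi_{\lambda'})$ by their partners
changes each term of $Z_p$ by $O(t^{1/4}B)$. By \eqref{eq:B} this changes the
expectation by $O(t^{5/4-17\gamma})=o(t)$. The new terms are among those of
\begin{equation}\label{eq:ZC}
Z_p(\cC)=\sum_{\epsilon_i<E\le\epsilon_l}
|\varphi_i(0)|^2\,g(\epsilon_l-\epsilon_i)\,F_p(i,l),
\end{equation}
where $F_p(i,l)$ is formed as in \eqref{eq:F} from the eigenpairs of $H_\cC$.

No non-zero term of \eqref{eq:ZC} is missed. All terms vanish unless $\cC$
contains $0$ and is a bond (for $p=2$) or an elementary triangle (for $p=3$).
Indeed, for two sites that are not neighbors $\xi=0$. For three sites that do
not form a triangle, a gauge transformation makes $H_\cC$ real, and then
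$\Im\xi_1\overline{\xi_2}=0$.

In the remaining cases $\cC\subset\{|x|\le L\}$. Consider the identity
$1=\sum_\lambda|(\varphi_i,\psi_\lambda)|^2$. The bad $\lambda$ contribute at
most $1/2$. Those with $|\lambda-E|>t^{2/3}$ contribute at most
$t^{-4/3}\|(H-E)\varphi_i\|^2=O(w'^{\,2}t^{-4/3})$. Those matched with another
index contribute $O(t^{1/2})$. So for small $t$ every $i$ is matched with some
$\lambda$.

Since $|Z_p(\cC)|\le CB$ as well, we may restore the two discarded events and
drop the condition on $d_{p+1}$, at the same cost as before. We conclude that
\eqref{eq:F} equals
\begin{equation}\label{eq:reduced}
\sum_{\cC\ni0}\E\Bigl[Z_p(\cC)\prod_{x\in\cC}1\bigl(|V_x-E|\le w'\bigr)\Bigr]
+o(t),
\end{equation}
where the sum is over bonds or elementary triangles, respectively.

\subsection{The cluster integrals}
By translation invariance and $\sum_x|\varphi_i(x)|^2=1$, we may omit the
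factor $|\varphi_i(0)|^2$ in \eqref{eq:reduced} and sum over translation
classes instead. There are three classes of bonds and two of triangles.

On $\cC$ substitute $V=E+t(s+v)$, with $s\in\R$ and $v=(0,v_2,\dots,v_p)$. The
Jacobian is $t^p$ and $F_p$ acquires a factor $t^{1-p}$. From here on
$\epsilon_i$, $\nu_{il}=\epsilon_l-\epsilon_i$ and $F_p(i,l)$ refer to the
$p\times p$ matrix $A=K_\phi|_\cC+\operatorname{diag}(v)$. The condition that
$E$ separate the levels $i<l$ restricts $s$ to an interval of length
$\nu_{il}$. As $t\downarrow0$ the cutoffs tend to $1$ and the densities tend to
$q(E)$. By dominated convergence, each class contributes
\begin{equation}\label{eq:limit}
t\,q(E)^p\int_{\R^{p-1}}\sum_{i<l}\nu_{il}F_p(i,l)\,\di v+o(t),
\end{equation}
provided that each term is absolutely integrable. This will be apparent from
the computation.

For a bond with direction $m$ we have $\nu_{12}^2=v_2^2+4$ and
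$\xi_j\overline{\xi_k}=m_jm_k/\nu_{12}^2$. The integral in \eqref{eq:limit} is
$\pi m_jm_k$. Summing over $m=e_1,e_2,e_1+e_2$ gives the first formula in
\eqref{eq:asym}.

For a triangle, label the corners $1,2,3$ in positive orientation, and let
$\Pi_i$ be the eigenprojections of $A$. Place the origin at corner $1$. Since
the area is $1/2$, the pair $(i,l)$ has
\[
\Im\xi_1\overline{\xi_2}=\Im c_2\overline{c_3}
=\Im\Pi_i(3,2)\Pi_l(2,3)=:\mathcal J_{il}.
\]
The matrix $\mathcal J_{il}$ is antisymmetric and its rows sum to zero. Thus
$\mathcal J_{12}=\mathcal J_{23}=-\mathcal J_{13}=:\mathcal J$. With
$D=\nu_{12}\nu_{23}\nu_{13}$, \eqref{eq:flux} gives
\[
\mathcal JD=\sum_{i,l}\epsilon_i\epsilon_l^2\mathcal J_{il}
=\Im A(3,2)A^2(2,3)=\sin\phi .
\]
This is Jarlskog's identity \cite{Ja85}. The integral in \eqref{eq:limit} is
therefore $2W\sin\phi$, where
\[
W=\int_{\R^2}\frac1D
\Bigl(\frac1{\nu_{12}}+\frac1{\nu_{23}}-\frac1{\nu_{13}}\Bigr)\di v
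=\int_{\R^2}\frac{\nu_{12}^2+\nu_{23}^2+\nu_{13}^2}{2D^2}\,\di v .
\]
Because $1/\nu_{13}\le\frac14(1/\nu_{12}+1/\nu_{23})$, the three terms are
absolutely integrable as soon as $W<\infty$.

To compute $W$, subtract the mean from the diagonal of $A$ and write the
resulting entries as $2s\cos(\vartheta+2\pi x/3)$, $x=1,2,3$, with $s\ge0$.
Then $\di v=6\sqrt3\,s\,\di s\,\di\vartheta$, and the characteristic polynomial
is
\[
\lambda^3-3(1+s^2)\lambda-2(s^3\cos3\vartheta+\cos\phi).
\]
Hence $\nu_{12}^2+\nu_{23}^2+\nu_{13}^2=18(1+s^2)$, and the discriminant is
\[
D^2=108\bigl[(1+s^2)^3-(s^3\cos3\vartheta+\cos\phi)^2\bigr].
\]
With $y=\sqrt{1+s^2}$ we obtain
\[
W=\frac{\sqrt3}2\int_1^\infty\di y\int_0^{2\pi}
\frac{y^3\,\di\vartheta}{y^6-(s^3\cos3\vartheta+\cos\phi)^2}
=\frac{\sqrt3}4\sum_\pm\int_1^\infty\di y\int_0^{2\pi}
\frac{\di\vartheta}{y^3\pm\cos\phi\pm s^3\cos3\vartheta}.
\]
Since $y^3\ge1+s^3$ and $|\cos\phi|<1$, the denominators are positive. The
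inner integrals equal $2\pi[(y^3\pm\cos\phi)^2-s^6]^{-1/2}$, which is
$O(y^{-2})$ at infinity. So $W=\frac{\sqrt3}2\pi h(\phi)<\infty$. The two
classes of triangles together give $\beta_{12}=4t\,q(E)^3W\sin\phi+o(t)$, which
is the second formula in \eqref{eq:asym}. Finally
$\det\chi=3\pi^2t^2q(E)^4+o(t^2)$, and the formula for $\rho_H$ follows. \qed

\appendix
\section*{Appendix: positivity of the susceptibility}

\begin{proposition}\label{prop:pos}
Under the assumptions of Theorem~\ref{thm:main}, $\chi$ is positive definite.
\end{proposition}

\begin{proof}
Clearly $\chi\ge0$. Suppose that $m\cdot\chi m=0$ for some $0\ne m\in\R^d$, and
let $J=\sum_jm_jJ_j$. Then $\T(PJP^\perp J)=0$, where $P^\perp=1-P$. By
covariance $P^\perp JP=0$ almost surely, so $P$ commutes with the non-random
operator $J$. We show that this forces $J$ to have an eigenvector, and then
that it has none.

\emph{Step 1.} Almost surely
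\begin{equation}\label{eq:thin}
P_{[E-\eps,E+\eps]}(0,0)=O(\eps^3)\qquad(\eps\downarrow0).\tag{A.1}
\end{equation}
To see this, take $\eps=2^{-k}$, $I=[E-\eps,E+\eps]$, $\delta=1/4$ and $L=k^2$.
Wegner's estimate $\E P_I(x,x)\le r|I|$ \cite{We81,AW15} shows that $I$
contains a good eigenvalue with probability $O(L^d\eps)$. By
Lemma~\ref{lem:tail}, the probability that
$\sum_{\lambda\ \mathrm{bad}}|\psi_\lambda(0)|^2>\eps^3$ is at most
$4\Theta_L\eps^{-3}$. Both bounds are summable in $k$, and \eqref{eq:thin}
follows by the Borel--Cantelli lemma. Wegner's estimate also shows that $E$ is
almost surely not an eigenvalue.

\emph{Step 2.} Let $\tilde H$ and $\tilde P$ be obtained by replacing $V_0$
with an independent copy $\tilde V_0$. Differentiating
$\tilde P^\perp\e^{-s(\tilde H-E)}\e^{s(H-E)}P$ in $s$ and integrating back
gives
\[
\tilde P^\perp P=(\tilde V_0-V_0)\int_0^\infty
\tilde P^\perp\e^{-s(\tilde H-E)}\delta_0\;
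\bigl(\e^{s(H-E)}P\delta_0,\ \cdot\ \bigr)\,\di s .
\]
The integrand has rank one. Its norm is at most $\|\e^{-s|H-E|}\delta_0\|$,
which is $O(s^{-3/2})$ by \eqref{eq:thin}. Thus $\tilde P^\perp P$ is compact.
The same argument applies to $\tilde PP^\perp$, so
$\tilde P-P=\tilde PP^\perp-\tilde P^\perp P$ is compact.

If $\tilde P=P$ almost surely, then $P$ commutes with $\tilde H-H$, and hence
with the projection onto $\delta_0$. By covariance $P$ is then diagonal, and so
it commutes with $K$. Since $K$ connects $\Z^d$, we get $P\in\{0,1\}$. By
ergodicity this contradicts $0<\T(P)<1$. Hence, with positive probability,
$\tilde P-P$ is a non-zero compact self-adjoint operator commuting with $J$. It
has a non-trivial finite dimensional eigenspace, which contains an eigenvector
of $J$.

\emph{Step 3.} Here we use the counting argument of \cite{DS84}. The operator
$J$ has finite range $R$ and commutes with magnetic translations. A non-zero
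eigenprojection $Q$ of $J$ therefore has a constant diagonal $Q(0,0)>0$. The
restrictions of the vectors in its range to a cube $\Gamma$ span a space of
dimension at least $Q(0,0)|\Gamma|$. For a large cube this exceeds the number
of sites in the inner boundary layer of width $2R$. Some eigenvector thus
vanishes on that layer but not on all of $\Gamma$. Its restriction $\varphi$ to
$\Gamma$ is a finitely supported eigenvector of $J$.

On the other hand, $|J(x+v,x)|=|K(v,0)|\,|m\cdot v|$ depends only on $v$. The
set of $v$ for which it is non-zero is finite and symmetric, and it does not
contain $0$. It is not empty, because $K$ connects $\Z^d$. Let $v$ be its
largest element in the lexicographic order, and let $x$ be the largest element
of the support of $\varphi$. Then $\varphi(x+v)=0$, while
$(J\varphi)(x+v)=J(x+v,x)\varphi(x)\ne0$. This is a contradiction.
\end{proof}

\end{document}
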